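\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ntt}{Notations}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\N}{\mathbf N}
\newcommand{\EK}{\mathsf{EK}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title{Biquantizations of the necklace Lie bialgebra\\
and the Etingof--Kazhdan functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Huang, Liu and Zhang refined Schedler's quantization of the necklace Lie
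bialgebra of a quiver to a biquantization. We place their bialgebra in an
infinite-dimensional family of biquantizations, which also contains one given
by the formulas of Etingof and Kazhdan, and we decide when these two agree.
For any associator, they are isomorphic exactly when every component of the
quiver has type $\mathbb A_1$ or $\mathbb A_2$. For all other quivers,
Schedler's Hopf algebra is not the Etingof--Kazhdan quantization, and the
family has infinitely many isomorphism classes. We also classify homogeneous
biquantizations and biquantize every spiral Lie bialgebra.

\noindent{\bf Keywords:} Necklace Lie bialgebra, biquantization, dequantization

\noindent{\bf MSC2020:} 17B62, 16T05, 16G20
\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares two ways of biquantizing the necklace Lie bialgebra.
Let $Q$ be a finite quiver, and let $L$ be the span of the closed paths of its
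double, taken up to rotation. The Lie bracket of $L$ is due to Ginzburg
\cite{G} and Bocklandt--Le Bruyn \cite{BL}. Schedler \cite{S} found the
cobracket and quantized $L$ by a Hopf algebra modelled on Turaev's skein
algebra \cite{T}. Recently Chen, Huang, Liu and Zhang \cite{CHLZ} proved that a
two-parameter form $\N(Q)=\N(Q)_{h,\hbar}$ of this Hopf algebra is a reduced
biquantization. That is, it gives a square
\begin{equation}\label{square}
\begin{tikzcd}
A \arrow[r,"p_h"]\arrow[d,"p_\hbar"']\arrow[dr,"p"] & V_h(\g)\arrow[d]\\
\varepsilon_\hbar(\g)\arrow[r] & S(\g)
\end{tikzcd}
\end{equation}
of quantizations and coquantizations, with $A=\N(Q)$ and $\g=L$. For bouquet
quivers, Karuo and Tsuji \cite{KaT} have since recovered it from the associated
graded of the skein algebra.

The second way is universal. Etingof and Kazhdan \cite{EK1,EK2} quantize every
Lie bialgebra by means of an associator, and Kassel and Turaev \cite{KT} deduce
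a biquantization over $k[h][[\hbar]]$ in finite dimension. Two problems are
left open in \cite[\S1]{CHLZ}: to extend the universal biquantization so that
it covers $L$, and to compare it with $\N(Q)$. We solve both.

\subsection{Main results}

Fix any Drinfeld associator over $k$. For a spiral Lie bialgebra $\g$ we
construct a biquantization $A(\g)$ over $k[h,\hbar]$. Setting $h=1$ in it and
completing gives the Etingof--Kazhdan quantization $U_\hbar(\g)$.

\begin{theorem}\label{main}
Let $Q$ be a finite quiver with necklace Lie bialgebra $L$.
\begin{enumerate}
\item[(1)] There are reduced biquantizations $\N^u$ of $L$ of the form
\eqref{square}, indexed by $u\in k[h,\hbar]$, with $\N^1\cong\N(Q)$ and
$\N^0=A(L)$. Each is a Hopf algebra and is free over $k[h,\hbar]$.
\item[(2)] The following are equivalent:
\begin{enumerate}
\item[(a)] every connected component of $Q$ is a vertex without arrows, or a
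single arrow between two distinct vertices;
\item[(b)] $\N(Q)\cong A(L)$ as biquantizations;
\item[(c)] the $\hbar$-adic completion of Schedler's Hopf algebra is isomorphic
to $U_\hbar(L)$ as a Hopf algebra over $k[[\hbar]]$.
\end{enumerate}
\item[(3)] Suppose that (a) fails. If $\N^u\cong\N^{u'}$, then $u$ and $u'$ have
the same lowest-degree homogeneous part. In particular, distinct homogeneous
polynomials give non-isomorphic biquantizations.
\end{enumerate}
\end{theorem}

The construction of the family rests on two general results.

\begin{theorem}\label{exist}
Let $\g$ be a spiral Lie bialgebra of any dimension. Let $\fa$ be a spiral Lie
bialgebra structure on $\g[h,\hbar]$ that agrees with the constant one modulo
$h\hbar$. Then there is a reduced biquantization $A(\fa)$ of $\g$ of the form
\eqref{square}. It is a Hopf algebra, free over $k[h,\hbar]$ and functorial in
$\fa$. The constant structure gives $A(\g)$.
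\end{theorem}

\begin{theorem}\label{classify}
Let $\g$ be nonnegatively graded, with bracket and cobracket of degree $-2$.
Then $\g_t\mapsto A(\g_{h\hbar})$ is a bijection from equivalence classes of
graded deformations of $\g$ over $k[t]$ to isomorphism classes of homogeneous
biquantizations of $\g$. (These terms are defined in Section~\ref{sec:class}.)
\end{theorem}

Theorems \ref{exist} and \ref{classify} are close to earlier work. Etingof and
Gelaki \cite{EG} observed that the Etingof--Kazhdan series terminate for
prounipotent Poisson groups, and used this to classify coconnected Hopf
algebras. We add the second parameter, the corners of \eqref{square} and the
grading, using maps introduced by Drinfeld \cite{D} and also used in \cite{KT}.

The main new content is Theorem \ref{main}(2) and (3). By Theorem
\ref{classify}, $\N(Q)$ comes from a deformation $L_t$ of $L$. We compute its
first-order term from the Moyal formulas of Ginzburg and Schedler \cite{GS}. It
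is given by genus one ribbon graphs with three edges, so it lies in the
deformation complex of Merkulov and Willwacher \cite{MW}. That complex does not
decide our question, since an isomorphism for a given quiver need not be built
from ribbon graphs. We exclude arbitrary linear maps, by a direct computation
when $Q$ has a cycle and by Hamiltonian reduction when $Q$ is a forest. The
obstruction is a relative of Vey's theorem \cite{V} that the Moyal bracket is a
nontrivial deformation of the Poisson bracket. It is also suggested by the skein
algebra of the torus \cite{MS}.

\subsection{Organization of the paper}

Sections \ref{sec:spiral} and \ref{sec:class} prove Theorems \ref{exist} and
\ref{classify}. Section \ref{sec:N} finds the first-order term of $L_t$.
Sections \ref{sec:cycle} and \ref{sec:forest} decide when it is trivial, and
Section \ref{sec:main} proves Theorem \ref{main}.

\begin{ntt}
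The field $k$ has characteristic zero, $R=k[h,\hbar]$ and $\fm=(h,\hbar)$.
Brackets are written $\mu$ or $\{-,-\}$, cobrackets are written $\nu$, and
$f\wedge g=f\otimes g-g\otimes f$. Paths are read from left to right. For
$e\in Q_1$ put $\omega(e,e^*)=1=-\omega(e^*,e)$; on other pairs of arrows
$\omega=0$. Vertices are necklaces of length zero.
\end{ntt}

\section{Biquantization of spiral Lie bialgebras}\label{sec:spiral}

\subsection{Biquantizations}

We follow \cite{T} and \cite[\S2]{CHLZ}. Put $\nu^1=\nu$ and
$\nu^n=(\id^{\otimes(n-1)}\otimes\nu)\nu^{n-1}$. A Lie bialgebra $\g$ is
\emph{spiral} if each of its elements is killed by some $\nu^n$.

The co-Poisson bialgebra $V_h(\g)$ is the enveloping algebra of $(\g[h],h\mu)$,
with cobracket extending $\nu$. For spiral $\g$, the bialgebra
$\varepsilon_\hbar(\g)$ is the algebra $S(\g)[\hbar]$ of polynomial functions on
$\g^*$, with coproduct dual to the Campbell--Hausdorff series of the bracket
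$\hbar\nu^*$. By \cite[Theorem 11.4]{T} it has a unique Poisson bialgebra
structure such that
\begin{equation}\label{turaev}
\{x,y\}\equiv\mu(x,y)\pmod{\hbar S^{\ge2}(\g)[\hbar]}\qquad(x,y\in\g).
\end{equation}

Let $A$ be a bialgebra that is free over $R$, commutative modulo $h$ and
cocommutative modulo $\hbar$. Then $(xy-yx)/h$ makes $A/hA$ Poisson, and
$(\Delta-\Delta^\op)/\hbar$ makes $A/\hbar A$ co-Poisson. A reduced
biquantization \eqref{square} amounts to isomorphisms
$A/hA\cong\varepsilon_\hbar(\g)$ and $A/\hbar A\cong V_h(\g)$ that respect these
structures and induce the same map $p$. An \emph{isomorphism of
biquantizations} is an $R$-bialgebra isomorphism commuting with $p$.

\subsection{The universal formulas}

A \emph{diagram of type $(a,b)$} is an operation composed of $a$ brackets, $b$
cobrackets and permutations. It raises the number of tensor factors by $b-a$.

\begin{theorem}[{\cite[Theorems 1.2, 2.1]{EK2}; see also \cite{EE}}]\label{EK}
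The associator determines series of diagrams for a product, coproduct and
antipode on $S(\fa)$, with finitely many terms for each number of inputs and of
cobrackets, such that:
\begin{enumerate}
\item[(i)] with the usual unit and counit, the Hopf algebra axioms follow
formally from the Lie bialgebra axioms;
\item[(ii)] the terms without cobrackets give $U(\fa)$, identified with $S(\fa)$
by symmetrization, and the terms of $\Delta-\Delta^\op$ with one cobracket give
its co-Poisson structure;
\item[(iii)] the resulting functor $\EK$ is an equivalence from topologically
free Lie bialgebras over $k[[t]]$ with cobracket divisible by $t$ to quantized
enveloping algebras over $k[[t]]$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{finite}
If $\fa$ is spiral, any element of $\fa^{\otimes r}$ is killed by all diagrams
with sufficiently many cobrackets.
\end{lemma}

\begin{proof}
By the cocycle condition, the cobracket of a Lie monomial is a sum of terms in
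which $\nu$ is applied to one variable and only brackets follow. By induction,
each diagram is a combination of diagrams of the same type in which all
cobrackets come first. By the co-Jacobi identity, an $n$-fold iterated cobracket
of one input is a combination of permutations of $\nu^n$.
\end{proof}

Let $\fa$ be a spiral Lie bialgebra that is free over $R$. Define $A(\fa)$ to be
$S_R(\fa)$ with the series of Theorem \ref{EK} evaluated on $(h\mu,\hbar\nu)$.
All sums are finite by Lemma \ref{finite}, so $A(\fa)$ is a Hopf algebra over
$R$, functorial in $\fa$.

\begin{lemma}\label{sum}
We have $A(\fa_1\oplus\fa_2)\cong A(\fa_1)\otimes A(\fa_2)$. If $\fa$ has zero
bracket, then $A(\fa)$ is commutative, and the projection $q$ onto $S^1(\fa)$
satisfies
\begin{equation}\label{q}
q(xy)=q(x)\epsilon(y)+\epsilon(x)q(y),\qquad
(q\otimes q)(\Delta-\Delta^\op)=\hbar\nu q .
\end{equation}
\end{lemma}

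\begin{proof}
Let $\iota_j$ and $\pi_j$ be induced by the inclusions and projections. The
algebra map $(\pi_1\otimes\pi_2)\Delta$ is bijective modulo $\hbar$, hence
injective. It sends $\iota_1(x)$ to $x\otimes1$ and $\iota_2(y)$ to $1\otimes y$.
So it is inverse to the coalgebra map $x\otimes y\mapsto\iota_1(x)\iota_2(y)$,
and the images of $\iota_1$ and $\iota_2$ commute.

If $\mu=0$, addition $\fa\oplus\fa\to\fa$ is a morphism, and applying it shows
that $A(\fa)$ is commutative. In this case each term raises the symmetric degree
by its number of cobrackets. With Theorem \ref{EK}(ii), this gives \eqref{q}.
\end{proof}

In particular, the diagrams without brackets cancel in every commutator.

\subsection{Proof of Theorem \ref{exist}}

Theorem \ref{EK}(ii) gives $A(\fa)/\hbar A(\fa)=V_h(\g)$ as co-Poisson
bialgebras. In $C=A(\fa)/hA(\fa)$ only diagrams without brackets survive, so $C$
is commutative and satisfies \eqref{q}. Let
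\[
p_\hbar=\exp_*(q)\colon C\to S(\g)[\hbar]
\]
be the convolution exponential. It is a finite sum on each element by Lemma
\ref{finite}, and it is an algebra map by the first identity in \eqref{q}.

For $\xi\in\g^*$, its value at $\xi$ is $\exp_*(\xi q)$. By the second identity
in \eqref{q}, the convolution commutator of $\xi q$ and $\eta q$ is
$\hbar[\xi,\eta]q$. The Campbell--Hausdorff formula therefore shows that
$p_\hbar$ is a coalgebra map to $\varepsilon_\hbar(\g)$. It is the identity plus
a series of diagrams containing cobrackets, so it is invertible by Lemma
\ref{finite}.

The Poisson bracket of $C$ consists of the diagrams with exactly one bracket. In
it, and in $p_\hbar^{\pm1}$, each factor $\hbar$ raises the symmetric degree by
one. Thus the transported bracket satisfies \eqref{turaev}, and it is Turaev's
bracket by uniqueness. Both maps to $S(\g)$ are reduction modulo $\fm$. \qed

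\section{Homogeneous biquantizations}\label{sec:class}

Let $\g=\bigoplus_{l\ge0}\g_l$ be as in Theorem \ref{classify}. Give $\g_l$, $h$
and $\hbar$ the bidegrees $(l,1)$, $(2,1)$ and $(2,-1)$. We call the two
components \emph{length} and \emph{rank}.

A reduced biquantization \eqref{square} is \emph{homogeneous} if its underlying
module is $S(\g)[h,\hbar]$ with the usual unit and counit, $p$ is reduction
modulo $\fm$, and the product, coproduct, $p_h$ and $p_\hbar$ preserve bidegree.
In Theorem \ref{classify}, isomorphisms preserve bidegree.

A \emph{graded deformation} $\g_t$ is a Lie bialgebra structure
$(\mu_t,\nu_t)=\sum_jt^j(\mu_j,\nu_j)$ on $\g[t]$ with
$(\mu_0,\nu_0)=(\mu,\nu)$, where $\mu_j$ and $\nu_j$ lower length by $4j+2$. An
\emph{equivalence} is an isomorphism $\id+\sum_{j\ge1}t^j\gamma_j$ with
$\gamma_j$ lowering length by $4j$. Any substitution for $t$ gives a spiral Lie
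bialgebra, and $A(\g_{h\hbar})$ is homogeneous.

\subsection{Recovering the two parameters}

For homogeneous $A$, put $h=1$ and $\hbar=t$ and complete $t$-adically. This
gives a quantized enveloping algebra $\hat A=S(\g)[[t]]$. Give $\g_l$ degree
$l-2$ and $t$ degree $4$. Let $\theta$ be the continuous automorphism of $\hat A$
that multiplies degree $d$ by $2^d$. Let $\bar\Delta_n\colon\hat A\to\hat
A^{\otimes n}$ be the iterated coproduct followed by
$(\id-\epsilon)^{\otimes n}$, with $\bar\Delta_0=\epsilon$. For $m\in\mathbb Z$
put
\[
G_m=\{x\in\hat A\mid \bar\Delta_n(x)\in t^{n-m}\hat A^{\otimes n}
\text{ for all }n\ge0\text{ with }n>m\}.
\]

\begin{lemma}\label{recover}
Specialization maps the part of $A$ of bidegree $(l,m)$ bijectively onto
$\{x\in G_m\mid\theta x=2^{l-2m}x\}$.
\end{lemma}

\begin{proof}
We claim that $G_m=\{\sum_bt^bF_b\mid F_b\in S^{\le m+b}(\g)\}$. For
$F\in S^r(\g)$, each term $h^a\hbar^bF_1\otimes\dots\otimes F_n$ of
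$\bar\Delta_n(F)$ in $A^{\otimes n}$ has rank $r$, and each $F_i$ has positive
rank. So $b\ge n-r$, which gives one inclusion.

Conversely, let $x\in G_m$. If $m<0$, the conditions for $n=0,1$ give
$x\equiv0$ modulo $t$. If $m\ge0$, then $\bar\Delta_{m+1}(x)\equiv0$, so $x$
modulo $t$ lies in the $m$-th term of the standard filtration of $U(\g)$. That
term is $S^{\le m}(\g)$, because $p_h$ is homogeneous. In both cases
$x=F_0+tx'$ with $F_0\in S^{\le m}(\g)$ and $x'\in G_{m+1}$. Iteration proves
the claim.

If $F\in S^r(\g)$ has length $l'$, with $r\le m+b$, and $t^bF$ has degree
$l-2m$, then $a=m+b-r$ satisfies $l'+2a+2b=l$. So $b\le l/2$, and $t^bF$ is the
image of the element $h^a\hbar^bF$ of bidegree $(l,m)$. These elements span that
bidegree, and $a$ is determined by $b$ and $r$.
\end{proof}

Under these bijections $h$ acts by inclusion and $\hbar$ acts by $t$.
Specialization is also injective on each bidegree of $A\otimes_RA$. Hence a
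$\theta$-equivariant Hopf isomorphism $\hat A\to\hat A'$ that induces the
identity on $U(\g)$ comes from an isomorphism of homogeneous biquantizations.

\subsection{Proof of Theorem \ref{classify}}

Let $A$ be homogeneous. By Theorem \ref{EK}(iii) we can write
$\hat A=\EK(\fa,\mu_\fa,t\nu_\fa)$, where $(\fa,\mu_\fa,\nu_\fa)$ reduces to $\g$
modulo $t$. The functor $\EK$ is fully faithful and commutes with the base change
$t\mapsto16t$. So $\theta$ is induced by a semilinear automorphism of
$(\fa,\mu_\fa,t\nu_\fa)$. In particular it preserves $\fa\subset\hat A$.

Since $\theta$ is diagonalizable on $\hat A/t^n$, it is diagonalizable on
$\fa/t^n$. A homogeneous basis of $\g$ therefore lifts to eigenvectors, which
identifies $\fa$ with $\g[[t]]$ equivariantly. Equivariance of $\mu_\fa$ and
$t\nu_\fa$ says that the coefficients of $t^j$ in $\mu_\fa$ and $\nu_\fa$ lower
length by $4j+2$. Lengths are nonnegative, so they form a graded deformation
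$\g_t$. By Lemma \ref{recover}, $A\cong A(\g_{h\hbar})$.

An isomorphism $A(\g_{h\hbar})\to A(\g'_{h\hbar})$ specializes, again by full
faithfulness, to a $\theta$-equivariant isomorphism of Lie bialgebras over
$k[[t]]$. It is the identity modulo $t$, so it is an equivalence. The converse
is functoriality. \qed

\section{The deformation attached to $\N(Q)$}\label{sec:N}

\subsection{The Moyal model}

A \emph{matching} $M$ on a monomial $F\in S(L)$ is a set of disjoint pairs of
mutually reverse letters of $F$. To \emph{cut} a pair, delete its letters and
join the strand arriving at each to the strand leaving the other. A closed strand
without letters becomes a vertex. Each cut merges two components or splits one.
Let $F_M$ be the result of cutting all pairs of $M$, with a factor $h$ for each
merger and $\hbar$ for each splitting. It is independent of the order of the
cuts.

By \cite[\S3]{CHLZ}, $\N(Q)$ is spanned by the \emph{links} $(F,<)$, where $<$ is
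a total order on the letters of $F$. Exchanging consecutive letters $e<e'$
subtracts $\omega(e,e')(F_{\{e,e'\}},<)$. The product places the second link
above the first.

A \emph{colouring} $c$ gives each component of $F_M$ a colour $1$ or $2$. Let
$F_{M,c}$ be the corresponding tensor, with colour $1$ on the left. Call a pair
of $M$ \emph{mixed} if its two strands have different colours, and then let $e_i$
be its letter at which colour $i$ arrives. The coproduct of a link is the sum
over all $(M,c)$ in which every pair is mixed and satisfies $e_1<e_2$, with
weight $\prod\omega(e_1,e_2)$.

The next statement is the two-parameter form of the main formulas of \cite{GS}.

\begin{proposition}\label{moyal}
The biquantization $\N(Q)$ is homogeneous. It can be identified with
$S(L)[h,\hbar]$ so that
\[
F*G=\sum_M\prod\tfrac12\omega(e,e')\,(FG)_M,\qquad
\Delta F=\sum_{M,c}\prod\tfrac12\omega(e_1,e_2)\,F_{M,c}.
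\]
In the first sum each pair consists of a letter $e$ of $F$ and a letter $e'$ of
$G$. In the second each pair is mixed.
\end{proposition}

\begin{proof}
Put $\sigma(F,<)=\sum_M\prod_{\{e<e'\}\in M}\frac12\omega(e,e')F_M$. Exchanging
consecutive letters changes only the terms in which they are paired, so $\sigma$
respects the relations. By induction on length, $\N(Q)$ is spanned by one link
over each monomial $F$. The map $\sigma$ sends it to $F$ plus shorter monomials,
so $\sigma$ is bijective.

For the product, separate the pairs joining the two links from the others. For
the coproduct, $(\sigma\otimes\sigma)\Delta(F,<)$ is a sum over all $(M,c)$. An
unmixed pair $\{e<e'\}$ has weight $\frac12\omega(e,e')$, and a mixed one has
weight $\frac12\omega(e,e')+\frac12\omega(e_1,e_2)$. Expanding gives the stated
formula applied to $\sigma(F,<)$. All these formulas preserve bidegree, as do the
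maps $p_h$ and $p_\hbar$ of \cite{CHLZ}.
\end{proof}

Only matchings of odd size contribute to commutators and to $\Delta-\Delta^\op$.
Counting components gives, for $f,g\in L$,
\begin{equation}\label{expand}
\begin{aligned}
f*g-g*f&\equiv h\{f,g\}+h^2\hbar\,\Theta(f,g)&&\pmod{\hbar^2},\\
(\Delta-\Delta^\op)f&\equiv\hbar\,\nu f+h\hbar^2\,\Xi f&&\pmod{\hbar^3},
\end{aligned}
\end{equation}
where
\begin{align*}
\Theta(f,g)&=\tfrac14\sum\omega(e_1,e_1')\omega(e_2,e_2')\omega(e_3,e_3')\,
C_1D_2C_3D_1C_2D_3,\\
\Xi f&=\tfrac14\sum\omega(e_1,e_4)\omega(e_3,e_6)\omega(e_5,e_2)\,
C_2C_6C_4\wedge C_1C_5C_3 .
\end{align*}
The first sum is over matchings of three pairs in the same cyclic order,
$f=e_1C_1e_2C_2e_3C_3$ and $g=e_1'D_1e_2'D_2e_3'D_3$. The second is over sets of
six letters, $f=e_1C_1\cdots e_6C_6$. In the same notation, $\nu f$ is the sum of
$\omega(e_1,e_2)C_2\wedge C_1$ over pairs of letters, $f=e_1C_1e_2C_2$.

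\subsection{The first-order term}

By Theorem \ref{classify} there are a graded deformation $L_t$ and a homogeneous
isomorphism
\[
\Psi\colon A(L_{h\hbar})\to\N(Q).
\]
The \emph{coboundary} of a linear map $\phi\colon L\to L$ is the pair
\[
\partial\phi=\bigl(\phi\mu-\mu(\phi\otimes1+1\otimes\phi),\;
(\phi\otimes1+1\otimes\phi)\nu-\nu\phi\bigr).
\]

\begin{proposition}\label{first}
The pair $(\Theta,\Xi)-(\mu_1,\nu_1)$ is the coboundary of a map of degree $-4$.
Moreover, for $f,g\in L$ we have $\Psi f\equiv f$ modulo $\fm^2$, and in
$A(L_{h\hbar})$, with $t=h\hbar$,
\begin{equation}\label{univ}
fg-gf\equiv h\mu_t(f,g)+h\hbar^2U(f,g),\qquad
(\Delta-\Delta^\op)f\equiv\hbar\nu_tf+\hbar^3U'f\pmod{\fm^4}.
\end{equation}
Here $U$ and $U'$ are combinations of diagrams in $L$ that contain cobrackets.
\end{proposition}

\begin{proof}
By homogeneity, $\Psi f\equiv f+\hbar\psi f+h\hbar\,\phi f$ modulo $\hbar^2$,
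with $\psi f\in S^2(L)$ and $\phi f\in L$. In both bialgebras
$\Delta f\equiv f\otimes1+1\otimes f+\frac\hbar2\nu f$ modulo $\fm^2$. So
$\psi f$ is primitive in $S(L)$, and $\psi=0$.

Schedler proved that $D=\mu\nu$ vanishes on $L$ \cite[\S2.4]{S}. By the
reordering in Lemma \ref{finite} and the Jacobi identity, a diagram
$L^{\otimes2}\to L$ of type $(2,1)$ is a combination of $\{Df,g\}$ and
$\{f,Dg\}$. Dually, a diagram $L\to L^{\otimes2}$ of type $(1,2)$ is a
combination of $(D\otimes1)\nu$ and $(1\otimes D)\nu$. All these vanish. Terms of
$(\Delta-\Delta^\op)f$ with a single output vanish by the counit axiom. Hence in
$A(L_{h\hbar})$,
\begin{align*}
fg-gf&\equiv h\{f,g\}+h\hbar\,U_1(f,g)+h^2\hbar\,\mu_1(f,g)&&\pmod{\hbar^2},\\
(\Delta-\Delta^\op)f&\equiv\hbar\nu f+\hbar^2U_2f+h\hbar^2\nu_1f&&\pmod{\hbar^3},
\end{align*}
with $U_1$ of type $(1,1)$ and $U_2$ of type $(0,2)$.

Apply $\Psi$ and compare with \eqref{expand}. The coefficients of $h\hbar$ and of
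$\hbar^2$ give $U_1=0$ and $U_2=0$, which proves \eqref{univ}. The coefficients
of $h^2\hbar$ and of $h\hbar^2$ then give
\begin{align*}
\mu_1(f,g)+\phi\{f,g\}&=\Theta(f,g)+\{\phi f,g\}+\{f,\phi g\},\\
\nu_1f+(\phi\otimes1+1\otimes\phi)\nu f&=\Xi f+\nu\phi f.\qedhere
\end{align*}
\end{proof}

Replacing $(e,e^*)$ by $(e^*,-e)$ preserves $\omega$. So in what follows we may
orient $Q$ as we please.

\section{Quivers with a cycle}\label{sec:cycle}

\begin{proposition}\label{cycle}
If the underlying graph of $Q$ has a cycle, possibly a loop or a double edge,
then $(\Theta,\Xi)$ is not a coboundary.
\end{proposition}

\begin{proof}
Suppose that $(\Theta,\Xi)=\partial\phi$. Let $X=a_1\cdots a_n$ be an oriented
cycle of $Q$ through distinct vertices. Give $e\in Q_1$ and $e^*$ the weights
$e$ and $-e$ in $\mathbb Z^{Q_1}$. Passing to a homogeneous component, we may
assume that $\phi$ preserves weight and lowers length by $4$.

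Put $a=a_1$, and for positive integers $p_i$ put
\[
[p_1,\dots,p_r]=X^{p_1-1}aa^*\cdots X^{p_r-1}aa^*.
\]
Only $a$ and $a^*$ can be paired, so we compute with these necklaces as with the
cyclic words $a^{p_1}a^*\cdots a^{p_r}a^*$. For $j\ge1$, the unique shortest
necklace with the weight of $X^j$ is $X^j$. Hence $\phi$ kills $X^j$ and $[p]$,
the element $\phi[1,1]$ is a combination of vertices, and any other $\phi[p,q]$
is a multiple of $X^{p+q-2}$.

\medskip\noindent\textbf{Step 1: the bracket.} We have
$\{[m],X^j\}=-jX^{j+m-1}$, and for $m\ge2$,
\begin{align*}
\{[m],[p,q]\}&=-p[p+m-1,q]-q[p,q+m-1]+2\sum_{s=0}^{m-1}[p+s,q+m-1-s],\\
\Theta([m],[p,q])&=-\tfrac14\tbinom m2(p+q)X^{m+p+q-3}.
\end{align*}
The first coboundary equation reads
$\phi\{[m],g\}=\Theta([m],g)+\{[m],\phi g\}$. Taking $(m,g)$ equal to
$(2,[1,1])$, $(2,[2,1])$ and $(3,[1,1])$ gives in turn
\[
2\phi[2,1]=-\tfrac12X,\qquad \phi[2,2]=-\tfrac34X^2+\tfrac14X^2,\qquad
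2\phi[3,1]+2\phi[2,2]=-\tfrac32X^2 .
\]
Thus $\phi[2,2]=-\frac12X^2$ and $\phi[3,1]=-\frac14X^2$.

\medskip\noindent\textbf{Step 2: the cobracket.} Let $w=[3,1,2]$. We compare the
coefficients of $X^2\wedge X$ in
\begin{equation}\label{test}
\Xi w=(\phi\otimes1+1\otimes\phi)\nu w-\nu\phi w .
\end{equation}
Number the letters of $aaa\,a^*a\,a^*aa\,a^*$ from $1$ to $9$. The terms of
$\nu w$ that can contribute have the form $[p,q]\wedge X^j$ with $j\ge1$. They
come from the pairs $(1,4)$, $(2,4)$, $(6,8)$, $(7,9)$, $(2,9)$, $(3,9)$, and
their sum is
\[
[1,2]\wedge X^2+[2,2]\wedge X-[3,1]\wedge X+[3,1]\wedge X-[3,1]\wedge X
-[1,2]\wedge X^2 .
\]
This equals $([2,2]-[3,1])\wedge X$. So the first term on the right of
\eqref{test} has coefficient $-\frac14$.

In $\Xi w$, the six letters form one of the patterns $aaaa^*a^*a^*$ and
$aa^*aa^*aa^*$. The first occurs once and gives $-\frac14X\wedge X^2$. The second
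occurs six times. Four of these give
$\frac14(2X\wedge X^2+2X^2\wedge X)=0$, and the other two have a vertex as a
factor. So $\Xi w$ has coefficient $+\frac14$.

\medskip\noindent\textbf{Step 3: the term $\nu\phi w$.} It remains to show that
this term has coefficient zero, which contradicts \eqref{test}. Each necklace in
$\phi w$ consists of three copies of every $a_i$ and one further pair $b,b^*$. If
$b=a_i$, it is $X^3a_ia_i^*$, with $X$ suitably rotated. The terms $X\wedge X^2$
and $X^2\wedge X$ in its cobracket cancel.

Otherwise the necklace is $bCb^*C'$, with cobracket $C'\wedge C$. It matters only
if $b$ joins vertices of the cycle and $\{C,C'\}=\{X,X^2\}$ up to rotation. In
that case choose $\beta\in\{b,b^*\}$ and a path $\pi$ along the cycle, avoiding
$a$, such that $\beta\pi$ is closed. Put $u=(\beta\pi)^3$. No letter of $u$ is
the reverse of a letter of $w$, so $\{u,w\}=\Theta(u,w)=0$. Also $\phi u=0$,
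since $u$ has minimal length for its weight. Hence $\{u,\phi w\}=0$.

For a necklace in $\{u,\phi w\}$, record the number of letters $a$ in each of the
three gaps between the letters $\beta$. The necklace $\beta X^i\beta^*X^j$
contributes a nonzero multiple of one necklace, with cyclic sequence $(i,0,j)$.
The necklaces $X^3a_la_l^*$ can contribute only the sequence $(3,0,0)$, and the
others contribute nothing. As $(1,0,2)$, $(2,0,1)$ and $(3,0,0)$ are cyclically
distinct, neither $\beta X\beta^*X^2$ nor $\beta X^2\beta^*X$ occurs in $\phi w$.
\end{proof}

\section{Forests}\label{sec:forest}

\begin{proposition}\label{tree}
If $Q$ is a forest with two adjacent arrows, then $(\Theta,\Xi)$ is not a
coboundary.
\end{proposition}

Such a quiver has a full subquiver $Q'$ of type $\mathbb A_3$, with necklace Lie
bialgebra $L'$. The projection $\pi\colon L\to L'$ kills the necklaces that visit
a vertex outside $Q'$. It is a map of $L'$-modules and of Lie coalgebras. So if
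$(\Theta,\Xi)=\partial\phi$ on $L$, the same holds on $L'$ with $\pi\phi|_{L'}$.
We may also extend the field. We therefore assume that $k$ is algebraically
closed and that
\begin{equation}\label{assume}
(\Theta,\Xi)=\partial\phi\ \text{ on }L',\ \text{ with $\phi$ of degree $-4$,}
\end{equation}
and we derive a contradiction in \S\S\ref{ss:red}--\ref{ss:end}.

\subsection{Reduction to a Kleinian surface}\label{ss:red}

Until the end of \S\ref{ss:end}, $Q$ is the quiver of type $\widetilde E_6$. It
has three legs of two arrows each, pointing away from the centre $0$. We identify
$Q'$ with the first arrows $a\colon0\to1$ and $b\colon0\to2$ of two legs, and we
write $v_i$ for the vertices as elements of $L$. Put
\[
x=aa^*,\qquad y=bb^*,\qquad z=-x-y .
\]
The necklaces of positive length in $L'$ are the cyclic words in $x$ and $y$.

For each vertex $i$ let $m_i=\sum\omega(e,e^*)ee^*$, summed over the arrows $e$
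of the double that start at $i$. Let $\Pi$ be the path algebra of the double
modulo the $m_i$. Let $d$ be the dimension vector with values $3,2,1$ along each
leg, so that the $d_j$ adjacent to $i$ add up to $2d_i$. Let $V$ be the space of
representations of the double of dimension $d$, and let $G=\prod GL_{d_i}$.

Let $\mathcal W=k[V][\hbar]$ carry the Moyal product for the bracket
$\{e_{pq},e'_{rs}\}=\omega(e,e')\delta_{ps}\delta_{qr}$. Writing $m$ for the
entries of the $m_i$, put
\[
P=(k[V]/(m))^G,\qquad \mathcal P=(\mathcal W/\mathcal W*m)^G .
\]
Taking traces gives a Lie algebra map $\tau\colon L\to P$. We use three known
facts.
\begin{enumerate}
\item[(F1)] \cite{CBH,H} Let $\Gamma$ be the binary tetrahedral group. Then $\Pi$
is Morita equivalent to $k[k^2]\rtimes\Gamma$, and $P\cong k[k^2]^\Gamma$ as
graded Poisson algebras, up to scaling the bracket. So $P$ is generated by
elements of degrees $6$ and $8$ and their bracket. Taking $HH_0$ of the skew
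group algebra shows that $\tau$ is onto, and that its kernel in positive length
is the span $K$ of the necklaces $\alpha m_i$.
\item[(F2)] \cite{H} The algebra $\mathcal P$ is free over $k[\hbar]$, and
$\mathcal P/\hbar\mathcal P=P$.
\item[(F3)] \cite{EOR} The corner algebra of $\Pi$ at $0$ is
$B=k\langle x,y\rangle/(x^3,y^3,z^3)$. By the Morita equivalence, $B$ is finite
over $P$ and is Azumaya of degree $3$ away from the origin. So $\tau$ induces a
bijection $B/[B,B]\to P$ in all large degrees.
\end{enumerate}

From now on put $h=\hbar$. By Proposition \ref{moyal}, taking traces gives an
algebra map $\N(Q)\to\mathcal W^G$, and hence an algebra map
$\chi\colon\N(Q)\to\mathcal P$. For a closed path $\alpha$ at $i$, or any
matrix-valued function that transforms like one,
\begin{equation}\label{moment}
\{\alpha_{pq},(m_i)_{rs}\}=\delta_{ps}\alpha_{rq}-\delta_{qr}\alpha_{ps}.
\end{equation}
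Therefore $\sum\alpha_{qp}*(m_i)_{pq}\equiv\tr(\alpha m_i)$ modulo $\hbar^2$.
Since $G$ is reductive, every invariant in the ideal $(m)$ is a sum of such
traces. So the class in $\mathcal P/\hbar^2$ of an invariant polynomial depends
only on its image in $P$. We lift $P$ to invariant polynomials, preserving
degree, and thereby identify $\mathcal P$ with $P[\hbar]$. Then
$\chi f\equiv\tau f$ modulo $\hbar^2$ for $f\in L$.

The first half of the next proof is a Harish-Chandra projection argument; compare
\cite{EGGO}.

\begin{lemma}\label{HC}
We have $(\tau\otimes\tau)\nu=0$ on $L$. If $\tilde w\in\N(Q)$ is congruent
modulo $\hbar^2$ to an element of $K$, then
$(\chi\otimes\chi)(\Delta-\Delta^\op)\tilde w\equiv0$ modulo $\hbar^4$.
\end{lemma}

\begin{proof}
Write representations of dimension $d+d$ as $2\times2$ block matrices. Let
$\beta$ and $\gamma$ run over the coordinates in the blocks $(1,2)$ and $(2,1)$
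respectively, and put
\[
E(F)=\exp\Bigl(\tfrac\hbar2\sum\{\beta,\gamma\}\partial_\beta\partial_\gamma
\Bigr)F\Big|_{\beta=\gamma=0}\ \in\ \mathcal W\otimes\mathcal W .
\]
Proposition \ref{moyal} says that $(\tr\otimes\tr)\Delta=E\circ\tr$. The map $E$
is one of $\mathcal W\otimes\mathcal W$-bimodules, and
$E(F*\beta)=E(\gamma*F)=0$.

Let $w=\alpha m_i$ with $\alpha$ a closed path at $i$. In dimension $d+d$, the
element $\sum\alpha_{qp}*(m_i)_{pq}$ is the trace of some
$\hat w\in w+\hbar^2S(L)$. Split it into four block terms. Write $m^{(1)}$ and
$m^{(2)}$ for $m_i$ evaluated on the diagonal blocks, and put
$T_j=E(\tr\alpha_{jj})$.
\begin{itemize}
\item The block $m_{12}$ of $m_i$ is linear in the $\beta$, so its term is killed
by $E$.
\item The block $m_{21}$ is linear in the $\gamma$. Moving it to the left by
\eqref{moment}, we find that its term gives $\hbar d_i(T_2-T_1)$.
\item Use $\beta\gamma=\gamma*\beta+\frac\hbar2\{\beta,\gamma\}$ and the fact
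that the neighbouring dimensions add up to $2d_i$. This gives
$E(F*m_{11})=E(F)*(m^{(1)}+\hbar d_i)$ and
$E(F*m_{22})=E(F)*(m^{(2)}-\hbar d_i)$.
\end{itemize}
The multiples of $T_1$ and $T_2$ cancel. What remains lies in the left ideal
generated by $m^{(1)}$ and $m^{(2)}$. Thus $(\chi\otimes\chi)\Delta\hat w=0$, and
by flipping the factors $(\chi\otimes\chi)\Delta^\op\hat w=0$. The coefficient of
$\hbar$ in the difference shows that $(\tau\otimes\tau)\nu$ kills $K$.

Let $\varrho$ reverse each closed path, exchange the legs containing $a$ and $b$,
and multiply length $2n$ by $(-1)^n$. It preserves the bracket, and
$\nu\varrho=-(\varrho\otimes\varrho)\nu$. It comes from a linear automorphism of
$V$ that normalizes $G$ and preserves $(m)$, so it induces a Poisson automorphism
of $P$.

A closed path of positive length that avoids the centre has zero trace in $P$.
Hence the parts of $P$ of degrees $6$ and $8$ are spanned by the traces of
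$x^2y$, $xy^2$, $x^2y^2$ and $xyxy$. All four are fixed by $\varrho$, since
$\tau(z^3)=0$ gives $\tau(x^2y)=-\tau(xy^2)$. By (F1), $\tau\varrho=\tau$. For
$f$ of positive length we get $f-\varrho f\in K$, and so
\[
(\tau\otimes\tau)\nu f=(\tau\otimes\tau)\nu\varrho f=-(\tau\otimes\tau)\nu f .
\]
This proves the first assertion. It implies that
$(\chi\otimes\chi)(\Delta-\Delta^\op)$ is divisible by $\hbar^2$ on all of
$\N(Q)$. The second assertion follows by comparing $\tilde w$ with a combination
of the elements $\hat w$.
\end{proof}

Thus $\tau$ is a morphism to a Lie bialgebra with zero cobracket, and it kills
the terms $U$ and $U'$ of \eqref{univ}. By \eqref{assume} and Proposition
\ref{first}, there is a map $\iota=\id+t\phi'\colon L'\to L_t$, with $\phi'$ of
degree $-4$, that is a Lie bialgebra morphism modulo $t^2$. Put $t=\hbar^2$ and
$\chi'=\chi\Psi\iota$. Then $\chi'\equiv\tau+\hbar^2\psi$ modulo $\hbar^3$, where
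$\psi\colon L'\to P$ has degree $-4$. Applying $\chi\Psi$ to \eqref{univ} and
using Lemma \ref{HC}, we obtain
\begin{align}
[\chi'f,\chi'g]&\equiv\hbar\,\chi'\{f,g\}\pmod{\hbar^4}&&(f,g\in L'),\label{E1}\\
(\psi\otimes\tau+\tau\otimes\psi)\nu w&=0&&(w\in K\cap L').\label{E2}
\end{align}

\subsection{Consequences of the cobracket equation}

\begin{lemma}\label{rigid}
For $g\in\{x,y,z\}$, define $c_g\in k$ by $\psi(g^2)=2c_g$. Then
$\psi(g^3\alpha)=c_g\,\tau(g\alpha)$ for all $\alpha\in k\langle x,y\rangle$.
\end{lemma}

\begin{proof}
Put $v_x=v_1$, $v_y=v_2$ and $v_z=2v_0-v_1-v_2$, so that $\tau(v_g)=2$ and
$\tau(v_0)=3$. Identify the empty word with $v_0$. For a cyclic word $w$ in $x$
and $y$, the definition of $\nu$ reads
\[
\nu w=\sum_{w=lC}C\wedge v_l+\sum_{w=lClD}(D\wedge lC+C\wedge lD),
\]
with sums over letters $l$ and over unordered pairs of equal letters. For a word
$\alpha$ and $n\ge1$ it follows that
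\begin{equation}\label{block}
\nu(g^n\alpha)=\sum g^n\alpha'\wedge\alpha''
+g^{n-1}\alpha\wedge\bigl(nv_g-(n-1)v_0\bigr)
+\sum_{i=1}^{n-1}g^{n-1-i}\alpha\wedge g^i,
\end{equation}
where $\sum\alpha'\otimes\alpha''$ is independent of $n$ and each $\alpha'$ is
shorter than $\alpha$.

Indeed, terms inside $\alpha$ belong to the first sum. For $g=x$, the terms
inside $x^n$ give the other two summands. The pairs joining $x^n$ to the
displayed letter of $\alpha=\alpha_1x\alpha_2$ telescope to
$\alpha_2\wedge x^n\alpha_1-x^n\alpha_2\wedge\alpha_1$. The case $g=y$ is the
same. For $s=x+y$, the terms inside $s^n$ are as for $x$, with $v_1+v_2$ in place
of $v_1$. The pairs joining $s^n$ to $\alpha$ telescope along $\alpha$ to
$-2\sum_{i=0}^{n-1}s^{n-1-i}\alpha\wedge s^i$. Substituting $z=-s$ gives
\eqref{block}.

For empty $\alpha$ we get $\nu(g^n)=n\,g^{n-1}\wedge(v_g-v_0)$. By \eqref{E2},
$\psi(g^i)$ is then constant for $i\ge2$. By degree, $\psi(g^i)=0$ for $i\ne2$.
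Also $\tau(g^i)=0$ for $i\ge1$, and $\psi$ kills vertices.

We now prove $\psi(g^{j+3}\alpha)=c_g\tau(g^{j+1}\alpha)$ for all $j\ge0$, by
induction on the length of $\alpha$. The empty word has just been treated. Apply
\eqref{E2} to $g^{j+4}\alpha$, and use \eqref{block} and the induction
hypothesis:
\[
c_g\sum\tau(g^{j+2}\alpha')\wedge\tau(\alpha'')
-(j+1)\psi(g^{j+3}\alpha)\wedge1+2c_g\,\tau(g^{j+1}\alpha)\wedge1=0 .
\]
On the other hand, $(\tau\otimes\tau)\nu(g^{j+2}\alpha)=0$ reads
\[
\sum\tau(g^{j+2}\alpha')\wedge\tau(\alpha'')+(1-j)\tau(g^{j+1}\alpha)\wedge1=0 .
\]
Eliminating the sum gives
$(j+1)\bigl(\psi(g^{j+3}\alpha)-c_g\tau(g^{j+1}\alpha)\bigr)\wedge1=0$. The
element in parentheses has positive degree, so it is zero.
\end{proof}

\subsection{Proof of Proposition \ref{tree}}\label{ss:end}

Let $\rho$ be the pair of matrices $x=E_{12}+E_{23}$, $y=E_{21}-E_{32}$. They
generate $\mathrm{Mat}_3(k)$, and $x,y,z$ are regular nilpotent. So $\rho$ is a
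point of $\operatorname{Spec}P$ other than the origin, and the Poisson structure
is symplectic there.

Choose $\xi,\eta\in P$ that vanish at $\rho$ and satisfy
$\{\xi,\eta\}(\rho)\ne0$. Multiplying them by a power of a homogeneous element
that is nonzero at $\rho$, we may assume that they involve only large degrees. By
(F3) they are traces of elements of $L'$, and there are $f_{ij}\in L'$ of large
length with $\tau f_{ij}=\xi^i\eta^j$ for $i+j=3$. Put
\[
r=\{f_{30},f_{03}\}-3\{f_{21},f_{12}\}.
\]
In any Poisson algebra $\{\xi^3,\eta^3\}=3\{\xi^2\eta,\xi\eta^2\}$, so
$\tau r=0$. By (F3), $r=x^3\alpha_x+y^3\alpha_y+z^3\alpha_z$ for some
$\alpha_g$. We compute $\psi(r)(\rho)$ in two ways.

\medskip\noindent\textbf{Step 1: $\psi(r)(\rho)\ne0$.} In the free algebra on $X$
and $Y$, let $S_{ij}$ be the symmetrization of $X^iY^j$, and let
$Z=[S_{30},S_{03}]-3[S_{21},S_{12}]$. Expand $Z$ in symmetrized products of Lie
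monomials. The antipode shows that only products of $5$, $3$ or $1$ factors
occur. The part with five factors vanishes by the Poisson identity above. A
product of three factors either has a factor $X$ or $Y$, or is $[X,Y]^3$. The
coefficient of $[X,Y]^3$ can be read off in the Weyl algebra, where the Moyal
formula gives $\frac1{24}(36+3\cdot12)=3$.

Substitute the lifts of $\xi$ and $\eta$ in $\mathcal P$ for $X$ and $Y$. A Lie
monomial of length $n$ becomes divisible by $\hbar^{n-1}$. So $Z$ becomes
divisible by $\hbar^3$, and its coefficient of $\hbar^3$ has the value
$3\{\xi,\eta\}(\rho)^3$ at $\rho$. Symmetrized Moyal products agree with ordinary
products modulo $\hbar^2$. Hence $\chi'f_{ij}\equiv S_{ij}+\hbar^2p_{ij}$ modulo
$\hbar^3$, for some $p_{ij}\in P$. Brackets with cubic monomials in $\xi,\eta$
vanish at $\rho$, so the $p_{ij}$ do not contribute. By \eqref{E1},
\[
\psi(r)(\rho)=3\{\xi,\eta\}(\rho)^3\ne0 .
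\]

\noindent\textbf{Step 2: $\psi(r)(\rho)=0$.} Consider the eight functions $C_l$
on $\mathfrak{gl}_3^2$ given by $\tr x^i$ and $\tr y^i$ for $i=1,2,3$, together
with $\tr z^2$ and $\tr z^3$. Their differentials at $\rho$ are independent.
Indeed, a relation gives $p_1(x)=p_2(y)=p_3(z)$ for polynomials of degree at most
$2$ with $p_3(0)=0$. The common value is scalar and nilpotent, so all $p_i$
vanish by regularity.

There is therefore a tangent vector $\dot\rho$ along which, for each $g$, the
functions $\tr g$, $\tr g^2$, $\tr g^3$ have derivatives $0$, $2c_g$, $0$. By
Cayley--Hamilton, $g^3$ has derivative $c_gg$. Lemma \ref{rigid} now says that
$\psi(r)(\rho)$ is the derivative of $\tr r$ along $\dot\rho$.

The quotient $\mathfrak{gl}_3^2/\!/GL_3$ is smooth at $\rho$. It is Poisson for
the Kirillov--Kostant bracket, the trace on $L'$ is a Lie algebra map, and the
$C_l$ are Casimirs. Their zero locus is smooth at $\rho$ and consists of
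$B$-modules. Extend $\xi$ and $\eta$ to the quotient as traces. Then
$\tr f_{ij}\equiv\xi^i\eta^j$ modulo the $C_l$ near $\rho$. Expanding the
brackets gives $\tr r=\sum C_lF_l$ with all $F_l(\rho)=0$. So $\tr r$ has zero
differential at $\rho$, which contradicts Step 1. \qed

\subsection{The remaining quivers}

\begin{proposition}\label{small}
If $Q$ satisfies condition (a) of Theorem \ref{main}, then $\N(Q)\cong A(L)$.
\end{proposition}

\begin{proof}
A disjoint union of quivers gives a tensor product of the $\N(Q)$, so by Lemma
\ref{sum} we may assume that $Q$ is connected. For a single vertex, $L_t$ is
constant by degree. Let $Q$ be the arrow $a\colon0\to1$. Put $x=aa^*$,
$x^0=v_0$ and $v=v_1-v_0$. Then $L$ has basis $v,x^0,x^1,\dots$, the bracket is
zero, and $\nu x^n=nx^{n-1}\wedge v$.

By Proposition \ref{moyal}, reversal of paths is an anti-automorphism of the
algebra $\N(Q)$. It fixes every monomial, so $\N(Q)$ is commutative. If $\mu_j$
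were the first nonzero term of $\mu_t$, commutators in $A(L_{h\hbar})$ would have
leading term $h(h\hbar)^j\mu_j$. Hence $\mu_t=0$.

Next, exchange $a$ with $a^*$ and $v_0$ with $v_1$, keeping the order of the
letters. This changes the sign of $\omega$, so it turns $\Delta$ into
$\Delta^\op$. It is the identity modulo the primitive element $v$, so $\N(Q)/(v)$
is cocommutative. Since $\Psi v=v$, the identities \eqref{q} give
$\nu_tf=Tf\wedge v$, where
\[
Tv=0,\qquad Tx^n=nx^{n-1}+\sum_{j\ge1}c_{n,j}t^jx^{n-1-2j}
\]
for some $c_{n,j}\in k$. Solving triangularly, we find homogeneous elements
$p_n\equiv x^n$ modulo $t$ with $Tp_n=np_{n-1}$. Then $x^n\mapsto p_n$,
$v\mapsto v$ is an equivalence from the constant deformation to $L_t$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Put $\N^u=A(L_{h\hbar u})$. Theorem \ref{exist} applies, $\Psi$ identifies
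$\N^1$ with $\N(Q)$, and $\N^0=A(L)$.

(2) Proposition \ref{small} shows that (a) implies (b). Setting $h=1$ and
completing shows that (b) implies (c). Now suppose that (a) fails. Then $Q$ has a
cycle, or is a forest with two adjacent arrows. By Propositions \ref{first},
\ref{cycle} and \ref{tree},
\begin{equation}\label{nontrivial}
(\mu_1,\nu_1)\text{ is not a coboundary.}
\end{equation}
If (c) held, Theorem \ref{EK}(iii) would give an isomorphism from the completion
of $L_t$ to the constant Lie bialgebra $L[[t]]$. After composing with an
automorphism of $L$, it is the identity modulo $t$. Its coefficient of $t$
contradicts \eqref{nontrivial}.

(3) Suppose that $\N^u\cong\N^{u'}$ and that the lowest-degree parts differ. For
a suitable $\lambda\in k^\times$, the substitution $h=\lambda s$, $\hbar=s$ turns
$h\hbar u$ and $h\hbar u'$ into
\[
t(s)=cs^n+O(s^{n+1}),\qquad t'(s)=c's^n+O(s^{n+1}),\qquad c\ne c'.
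\]
Complete $s$-adically. Theorem \ref{EK}(iii) gives an isomorphism
$\gamma\colon L_{t(s)}\to L_{t'(s)}$ over $k[[s]]$ that is the identity modulo
$s$. Write $\log\gamma=\sum_{i\ge1}s^i\phi_i$. Both structures are constant
modulo $s^n$, so $\partial\phi_i=0$ for $i<n$. Hence
$\gamma_0=\exp\sum_{i<n}s^i\phi_i$ is an automorphism of the constant structure,
and $\gamma\equiv\gamma_0+s^n\phi_n$ modulo $s^{n+1}$. Comparing coefficients of
$s^n$ gives $(c'-c)(\mu_1,\nu_1)=\partial\phi_n$, contrary to
\eqref{nontrivial}.
\end{proof}

\begin{example}
For the Jordan quiver the obstruction already appears in length seven. Write $X$
and $Y$ for the loop and its reverse, and $v$ for the vertex. Suppose that
$(\Theta,\Xi)=\partial\phi$ with $\phi$ of degree $-4$. From
\begin{align*}
\{X^3,Y^3\}&=9X^2Y^2,&\Theta(X^3,Y^3)&=\tfrac34v,\\
\{X^2Y,XY^2\}&=X^2Y^2+2XYXY,&\Theta(X^2Y,XY^2)&=-\tfrac14v
\end{align*}
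we get $\phi(X^2Y^2)=\frac1{12}v$ and $\phi(XYXY)=-\frac16v$. Since $\phi$
commutes with $\{-,X\}$ and $\{-,Y\}$, it follows that
$\phi(X^3Y^2)=\frac14X$ and $\phi(X^2YXY)=-\frac14X$. For $w=X^3YXY^2$ we have
\[
\nu w=(X^3Y^2-X^2YXY)\wedge v+(X^2Y^2-XYXY)\wedge X,
\]
and $\nu$ vanishes in length three. So the right side of \eqref{test} is
$\frac14X\wedge v$, whereas $\Xi w=-\frac14X\wedge v$.
\end{example}

\begin{remark}
The class of $(\mu_1,\nu_1)$ is independent of the associator, by Proposition
\ref{first}. We have not computed the higher terms of $L_t$, which may depend on
it. Nor do we know whether all of $u$, rather than its lowest-degree part, is an
invariant of $\N^u$.
\end{remark}

\end{document}
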